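# Sequence-based Anytime Control without a Common Lyapunov Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the control of nonlinear plants by a processor whose availability is random. Known stability conditions for sequence-based anytime control use a single Lyapunov function for the controlled and the uncontrolled plant. We show that the existing algorithms can diverge if only the asymptotic rates of these two systems are prescribed, and we present an algorithm whose stability condition involves the plant through these rates alone. For independent and for Markovian availability, we determine the exact mean availability required. At or below it, every deterministic algorithm that accesses the model and the control law by evaluating them fails on some smooth plant. We also determine the threshold for each moment and treat disturbances.

## I. Introduction

A controller that shares its processor with other tasks cannot count on computing a new input at every sampling instant. Anytime algorithms are designed to make use of whatever time is granted. Early designs addressed linear plants, through model reduction [2] or by switching among controllers of different complexity [3]. For nonlinear plants, Quevedo and Gupta [1] proposed to iterate a control law $\kappa$ along the predicted trajectory and to store the resulting inputs. Their Algorithm A₁ replaces the stored sequence whenever a new input is computed, while Algorithm A₂ overwrites only its leading entries. Both apply zero when the buffer is empty.

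The main result of [1] assumes that one function $V$ satisfies
$$V(f(x,\kappa(x),0))\le\rho V(x),\qquad V(f(x,0,0))\le\alpha V(x). \tag{1}$$
Suppose that the numbers of inputs computed per step are independent and identically distributed (i.i.d.), with probabilities $p_0,\dots,p_\Lambda$. Theorems 2 and 3 of [1] then give stochastic stability if $p_0\alpha<1$ and
$$p_0\alpha+\frac{1-p_0}{1-p_0\rho}\Big(\rho(1-p_0\alpha)+\frac{\alpha-\rho}{1-p_0}\sum_{l=1}^\Lambda p_l(p_0\rho)^l\Big)<1. \tag{2}$$
Later work sharpened the analysis for Markovian availability [4], and added event triggering [5], several control laws [6] and fading channels [7]. All these results are sufficient conditions, and all rest on a common function as in (1). Section IV-A of [1] identifies this requirement as a limitation.

In the present work we remove it. We let $\rho$ and $\alpha$ bound only the asymptotic rates of the closed and the open loop, with an arbitrary overshoot. Take one iteration of the algorithms of [1] as the unit of processor time, and let $c\in[0,1)$ be the part of it spent on evaluating the model $f$. We prove that all such plants can be stochastically stabilized **if and only if** the mean number $\bar N$ of units available per step satisfies
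$$\bar N>N_\star\triangleq\nu+c(1-\nu),\qquad \nu\triangleq\frac{\log\alpha}{\log(\alpha/\rho)}. \tag{3}$$
Sufficiency requires a new algorithm, which leaves the plant uncontrolled on purpose in order to apply its inputs in long batches. Necessity holds even for algorithms with unlimited memory and free arithmetic.

Several ingredients are borrowed. That slow switching makes overshoots harmless when the stable mode is active for a fraction of time exceeding $\nu$ is the dwell-time principle; see [8]. Predicting through inputs already committed is standard in networked control [9]. Block arguments, and conditions resembling our moment condition at $c=0$, occur in data-rate theorems for random channels [10], [11]. The black-box model of computation follows [12]. Our contribution is the exact accounting of processor time. In particular, we show that the term $c(1-\nu)$ cannot be avoided, even though the state is measured for free at every step.

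Section II formulates the problem and Section III describes the algorithm. Section IV discusses the assumptions and the failure of A₁ and A₂. Sufficiency and necessity are proved in Sections V and VI. Section VII contains numerical examples, and Section VIII concludes.

*Notation:* We put $y^+=\max\{y,0\}$ and $y^-=(-y)^+$. The Euclidean norm is $|\cdot|$, the spectral radius is $\mathrm{sr}$, and $F^k$ is the $k$-th iterate of $F$. The class $\mathscr K_\infty$ consists of the increasing homeomorphisms of $[0,\infty)$. We write $\mathbf E\{X;\Omega\}$ for the expectation of $X$ restricted to the event $\Omega$. The letter $K$ denotes constants that do not depend on time and may change from line to line. All maps are Borel.

## II. Problem Formulation

The plant is
$$x(k+1)=f(x(k),u(k),w(k)),\qquad x\in\mathbb R^n,\ u\in\mathbb R^p, \tag{4}$$
with $f(0,0,0)=0$, and a control law $\kappa$ is given. Except in Section V-C, the disturbance $w$ is zero. We write
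$$F_0(x)\triangleq f(x,0,0),\qquad F_1(x)\triangleq f(x,\kappa(x),0).$$

**Assumption 1.** There are a function $V$, functions $\varphi_1,\varphi_2\in\mathscr K_\infty$ and constants $0<\rho<1<\alpha$, $C\ge1$, such that $\varphi_1(|x|)\le V(x)\le\varphi_2(|x|)$ and
$$V(F_1^k(x))\le C\rho^kV(x),\qquad V(F_0^k(x))\le C\alpha^kV(x) \tag{5}$$
for all $x$ and $k\ge0$. The initial state is independent of the processor, and $\mathbf E\{V(x(0))\}<\infty$. □

The case $C=1$ is (1). We call $C$ the *overshoot* and put $r\triangleq\alpha/\rho$.

Let $N(k)$ be the number of units of processor time available in step $k$. We use the processor model of [1, Sec. VII], without requiring aperiodicity.

**Assumption 2.** The process $g$ is an irreducible finite Markov chain with transition matrix $Q=[q_{\varsigma\varsigma'}]$ and arbitrary initial law. Given $g$, the variables $N(k)$ are independent, and $N(k)=l$ with probability $p_{l|g(k)}$, for $l\in\{0,\dots,\Lambda\}$. □

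A chain with one state gives the i.i.d. model, and $g=N$ gives the model of [4]. We denote the stationary mean of $N(k)$ by $\bar N$ and put $S(k)\triangleq\sum_{t<k}N(t)$. The $\sigma$-field generated by $(g,N)$ up to time $k$ is $\mathcal F_k$.

**Definition 1.** An *admissible algorithm* is a deterministic rule which, in step $k$, reads $x(k)$, $g(k)$ and $N(k)$, spends at most $N(k)$ units on calls, and outputs an arbitrary $u(k)$. There are two kinds of call:

- A *model call* returns $f(\chi,u,0)$ and costs $c$ units.
- A *policy call* returns $\kappa(\chi)$ and costs $1-c$ units.

Calls run one at a time, with arguments chosen freely when they start. They may be suspended between steps or abandoned. Only finitely many are made per step, whatever the answers, and unspent time is lost. The rule has no access to $f$ and $\kappa$ other than through measurements and calls. Memory and all other operations are free, and the rule may depend on $V$, $\rho$, $\alpha$, $C$, $c$ and the processor statistics. □

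Algorithms A₁ and A₂, with tentative inputs given by $\kappa$, are admissible for every $c$.

## III. Anytime Control Through Batches of Control Sequences

### A. Algorithm Description

Fix integers $T,J\ge1$. *Block* $m$ consists of the steps $mT,\dots,(m+1)T-1$, and $J$ consecutive blocks form a *frame*. The algorithm keeps a predicted state $\chi$ and two buffers of length $T$. One buffer feeds the plant while the other is filled for the next block.

> **Algorithm A₃, block $m$.**
>
> *Step 1:* If $m$ is a multiple of $J$, clear the second buffer. Move its contents to the first buffer, let $\lambda_m$ be their number, and put $d_m=T-\lambda_m$. If $\lambda_m=0$, set $\chi\leftarrow x(mT)$.
>
> *Step 2:* Apply the $\lambda_m$ stored inputs in order, followed by $d_m$ zero inputs.
>
> *Step 3 (concurrent with Step 2, whenever the processor is available):* Repeat $\chi\leftarrow f(\chi,0,0)$ a total of $d_m$ times. Then repeat at most $T$ times: set $v\leftarrow\kappa(\chi)$ and $\chi\leftarrow f(\chi,v,0)$, and append $v$ to the second buffer.
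>
> *Step 4:* When the block ends, abandon any unfinished iteration.

The algorithm may be preempted at any moment and needs no forecast of $N$.

### B. Basic Properties

Let $S_m$ be the processor time available in block $m$. Unless $m+1$ is a multiple of $J$, we have $\lambda_{m+1}=\min\{T,\lfloor S_m-cd_m\rfloor^+\}$. Consequently,
$$d_{m+1}=0\qquad\text{or}\qquad d_{m+1}\le T+1+cd_m-S_m. \tag{6}$$

By induction on $m$, after Step 1 the variable $\chi$ is the model's prediction of $x(mT+\lambda_m)$. The first loop of Step 3 advances it to time $(m+1)T$, which is when the new sequence starts. Hence, in block $m$ the unperturbed plant follows $F_1$ for $\lambda_m$ steps and then $F_0$ for $d_m$ steps. By (5),
$$V(x((m+1)T))\le a_mV(x(mT)),\qquad a_m\triangleq C^2\rho^Tr^{d_m}. \tag{7}$$
Inside the block, $V$ is at most $C^2\alpha^TV(x(mT))$.

**Example 1.** Let $T=J=4$, $c=1/4$ and $(S_0,S_1,S_2)=(3,4,0)$. Then $(\lambda_0,\dots,\lambda_3)=(0,2,3,0)$. Marking controlled steps by 1, the first frame reads $0000\ 1100\ 1110\ 0000$. □

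## IV. Stochastic Stability of Anytime Control Algorithms

**Definition 2.** As in [1], the loop is *stochastically stable* if $\sum_k\mathbf E\{\varphi(|x(k)|)\}<\infty$ for some $\varphi\in\mathscr K_\infty$. It is *stable of order* $s>0$ if $\sum_k\mathbf E\{V(x(k))^s\}<\infty$. □

Stability of any order implies stochastic stability, with $\varphi=\varphi_1^s$. The proofs in [1] and [4] establish order one.

### A. Assumptions

Under Assumption 1, the functions $V_1=\sup_k\rho^{-k}V\circ F_1^k$ and $V_0=\sup_k\alpha^{-k}V\circ F_0^k$ lie between $V$ and $CV$. Each satisfies one of the two inequalities in (1). One can use $V_1$ for both, at the price of replacing $\alpha$ by $C^2\alpha$, but then (2) fails for large $C$ whenever $p_0>0$. Our conditions will not involve $C$.

For a linear loop with $V(x)=|x|$, any $\rho$ and $\alpha$ above the respective spectral radii are allowed. For nonlinear plants, it suffices to verify (1) near the origin and near infinity.

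**Lemma 1.** Let $\varphi_1(|x|)\le V(x)\le\varphi_2(|x|)$, and suppose that (1) holds outside $\mathcal A=\{a\le|x|\le b\}$, where $0<a<b$. If $F_0$ and $F_1$ are bounded on $\mathcal A$, and $F_1^k\to0$ uniformly on $\mathcal A$, then (5) holds for some $C$.

*Proof.* Take a trajectory $x_0,\dots,x_k$ of $F_0$ or of $F_1$. If it avoids $\mathcal A$ before time $k$, then (1) applies at each step. Otherwise, let $j_1\le j_2<k$ be its first and last times in $\mathcal A$. Since $V(x_{j_1})\ge\varphi_1(a)$ and $x_{j_2+1}$ lies in a fixed bounded set, $V(x_{j_2+1})\le KV(x_{j_1})$. The remaining $k-(j_2-j_1+1)$ steps obey (1). This settles the case of $F_0$, as $\alpha>1$. For $F_1$, uniform convergence bounds $j_2-j_1$ by a constant. ∎

### B. Instability with Algorithms A₁ and A₂

Consider the linear plant $f(x,u,0)=F_0(x)+u$ on $\mathbb R^2$, with $\kappa=F_1-F_0$ and
$$F_0(x)=\alpha(x_1+x_2)\,(1,0),\qquad F_1(x)=\rho(Cx_1+x_2)\,(0,1). \tag{8}$$
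It satisfies Assumption 1 with $V(x)=|x_1|+|x_2|$.

Suppose that step $k$ follows $F_{\beta(k)}$, where $\beta(k)\in\{0,1\}$. A *run* is a maximal interval on which $\beta=1$. Let $Y(k)=\sum_{t<k}\beta(t)$, and let $R(k)$ be the number of runs begun before time $k$. Starting from $x(0)=(1,0)$, each run incurs the factor $C$ once, so that $V(x(k))$ equals
$$\Gamma(k)\triangleq C^{R(k)}\alpha^kr^{-Y(k)}. \tag{9}$$

**Theorem 1.** Let $N$ be i.i.d. with $0<p_0<1$, and let A₁ or A₂ be used with buffer length $\Lambda$. If $p_0^\Lambda(1-p_0)\log C>\log(1/\rho)$, then the state of (8), started at $(1,0)$, tends to infinity almost surely.

*Proof.* Without disturbances, both algorithms apply either $\kappa(x(k))$ or zero. After $\Lambda$ consecutive steps with $N=0$ the buffer is empty, and a following step with $N\ge1$ begins a run. The ergodic theorem gives $\liminf R(k)/k\ge p_0^\Lambda(1-p_0)$. The claim follows from $\Gamma(k)\ge C^{R(k)}\rho^k$. ∎

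Thus the theorems of [1] do not extend to Assumption 1 unless the algorithm is changed.

## V. Stability with Algorithm A₃

### A. Plant Model at Block Boundaries

For real $\theta$, put $m_\varsigma(\theta)=\sum_lp_{l|\varsigma}e^{-\theta l}$. Let $L(\theta)$ be the Perron root of $Q\,\mathrm{diag}(m_\varsigma(\theta))$, and let $h_\theta$ be its right eigenvector, scaled to have smallest entry one. Then, for $k\ge1$,
$$\mathbf E\{e^{-\theta N(k)}h_\theta(g(k))\mid\mathcal F_{k-1}\}=L(\theta)h_\theta(g(k-1)). \tag{10}$$
Iteration gives, with $K$ depending only on $\theta$ and the processor,
$$K^{-1}L(\theta)^k\le\mathbf E\{e^{-\theta(S(j+k)-S(j))}\mid\mathcal F_{j-1}\}\le KL(\theta)^k. \tag{11}$$
We use the standard facts that $\log L$ is differentiable and convex, with $L(0)=1$ and $L'(0)=-\bar N$; see [13, Sec. 3.1]. In the i.i.d. case, $L(\theta)=\sum_lp_le^{-\theta l}$. Define
$$\Theta(s)\triangleq\alpha^s\min_{0\le\theta\le\vartheta}e^{c\theta}L(\theta),\qquad\vartheta\triangleq\frac{s\log r}{1-c}. \tag{12}$$

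**Lemma 2.** Let $\theta$ attain the minimum in (12). If $m+1$ is not a multiple of $J$, then
$$\mathbf E\{a_{m+1}^se^{\theta cd_{m+1}}\mid\mathcal F_{mT-1}\}\le\omega\,e^{\theta cd_m},\qquad\omega\triangleq C^{2s}\big(\rho^{sT}+K\Theta(s)^T\big),$$
where $K$ does not depend on $T$, $J$ or $C$.

*Proof.* Write $d=d_{m+1}$. If $d=0$, the variable on the left equals $C^{2s}\rho^{sT}$. Suppose that $d>0$. Since $\theta\le\vartheta$, we have $r^se^{-\theta(1-c)}\ge1$. Using $d\le T$ and (6),
$$
\begin{aligned}
a_{m+1}^se^{\theta cd}&=C^{2s}\rho^{sT}\big(r^se^{-\theta(1-c)}\big)^de^{\theta d}\\
&\le C^{2s}\alpha^{sT}e^{-\theta(1-c)T}e^{\theta(T+1+cd_m-S_m)}\\
&=C^{2s}e^{\theta}(\alpha^se^{c\theta})^Te^{-\theta S_m}e^{\theta cd_m}.
\end{aligned}
$$
Add the bounds for the two cases and apply (11). The result follows because $d_m$ is $\mathcal F_{mT-1}$-measurable and $e^{\theta cd_m}\ge1$. ∎

### B. Main Results

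**Theorem 2.** Suppose that Assumptions 1 and 2 hold.

(a) If $\Theta(s)<1$, then there are $T$, $J$ and $\mu<1$ such that Algorithm A₃ gives
$$\mathbf E\{V(x(k))^s\}\le K\mu^k\,\mathbf E\{V(x(0))^s\}\quad\text{for all }k.$$

(b) If $\bar N>N_\star$, then $\Theta(s)<1$ for all small $s>0$, and A₃ with suitable $T$ and $J$ is stochastically stabilizing.

*Proof.* (a) Choose $T$ so large that $\omega<1$. Let $B_j$ be the product of the gains $a_m$ over frame $j$. The first block of a frame has $d_m=T$. Applying Lemma 2 successively to the other $J-1$ blocks, starting from the last, we obtain
$$\mathbf E\{B_j^s\mid\mathcal F_{jJT-1}\}\le(C^2\alpha^T)^se^{\theta cT}\omega^{J-1}. \tag{13}$$
Choose $J$ so that the right-hand side is below one. By (7) and the independence of $x(0)$, the $s$-th moment of $V$ decays geometrically along the frame boundaries. Within a frame, $V$ grows by at most the factor $(C^2\alpha^T)^J$.

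(b) Taking $\theta=\vartheta$ in (12) gives, as $s\downarrow0$,
$$\log\Theta(s)\le s\Big(\log\alpha-\frac{\bar N-c}{1-c}\log r\Big)+o(s).$$
The bracket is negative exactly when $\bar N>N_\star$. For $s\le1$, Assumption 1 ensures $\mathbf E\{V(x(0))^s\}<\infty$, so (a) gives stability of order $s$. ∎

The passage to small moments in (b) is familiar from jump linear systems [14]. The overshoot affects only the choice of $T$ and $J$, and a block length of order $1+\log C$ is enough.

To compare with earlier results, apply A₁ or A₂ to $x(k+1)=\alpha x(k)+u(k)$, with $\kappa(x)=(\rho-\alpha)x$ and $x(0)=1$. At most $S(k)$ of the first $k$ steps are controlled, so $|x(k)|\ge\alpha^kr^{-S(k)}$. By (11), stability of order one forces $\alpha L(\log r)<1$. This inequality is therefore implied by (2), and by the Markovian conditions of [1] and [4]. Moreover, $\Theta(1)\le r^c\alpha L(\log r)$. Hence, whenever those conditions hold, Theorem 2(a) applies with $s=1$ for all sufficiently small $c$, now with arbitrary overshoot. For i.i.d. availability and $c=0$, the condition reads $\sum_lp_l\alpha^{1-l}\rho^l<1$.

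For linear plants, the freedom in $C$ allows a deadbeat law to be used.

**Corollary 1.** Let $x(k+1)=Ax(k)+Bu(k)$ be controllable with $\mathrm{sr}(A)\ge1$, let $V(x)=|x|$, and let $N$ be i.i.d. Replace the first loop of Step 3 by a multiplication with the stored matrix $A^{d_m}$, at a cost of one unit. If $p_0\,\mathrm{sr}(A)^s<1$ and $\mathbf E\{|x(0)|^s\}<\infty$, then some linear $\kappa$ and some $T$, $J$ give stability of order $s$.

*Proof.* Now $\lambda_{m+1}\ge\min\{T,S_m-1\}$ within a frame, so (6) and Theorem 2 hold with $c=0$. Choose $\kappa$ to make the closed loop nilpotent. Then (5) holds for every $\rho\in(0,1)$ and $\alpha>\mathrm{sr}(A)$, with some $C$. As $\rho\downarrow0$ and $\alpha\downarrow\mathrm{sr}(A)$, the bound $\Theta(s)\le\alpha^sL(s\log r)$ tends to $p_0\,\mathrm{sr}(A)^s$. ∎

No algorithm that applies zero until the processor first becomes available can relax this condition for all initial states, since then $\mathbf E\{|x(k)|^s\}\ge p_0^k|A^kx(0)|^s$ for deterministic $x(0)$. A mean-square condition of this form is known for erasure channels [15]. Here it suffices even if at most one unit is ever available per step.

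### C. Disturbances

The restart at each frame bounds the prediction horizon. As a result, the same condition gives robust stability for Lipschitz plants.

**Theorem 3.** In the setting of Theorem 2(a), suppose that $V$ is Lipschitz and
$$|f(x,u,w)-f(z,u,0)|\le\ell\,(|x-z|+|w|)$$
for all arguments. Let $(x(0),w)$ be independent of the processor. Then, for the same $T$ and $J$ and some $\mu<1$,
$$\mathbf E\{V(x(k))^s\}\le K\mu^k\,\mathbf E\{V(x(0))^s\}+K\sup_t\mathbf E\{|w(t)|^s\}.$$

*Proof.* Let $W_j$ be the sum of $|w(t)|$ over frame $j$, and fix a block $m$ of this frame. Let $\hat x$ solve the unperturbed model, starting from the last measurement taken in Step 1 and driven by the inputs actually applied. On block $m$, $\hat x$ follows $F_1$ for $\lambda_m$ steps and then $F_0$, so it satisfies (7).

That measurement belongs to frame $j$, so $|x-\hat x|\le KW_j$ on the block, including its end point. Since $V$ is Lipschitz, (7) holds for $x$ with an additional term $KW_j$. The gains $a_m$ are bounded, and therefore
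$$V(x((j+1)JT))\le B_jV(x(jJT))+KW_j.$$
Inside the frame, the same bound holds with a constant in place of $B_j$. By independence, (13) remains valid after conditioning also on $(x(0),w)$. Now iterate, using subadditivity of $y\mapsto y^s$ if $s\le1$ and Minkowski's inequality if $s>1$. ∎

## VI. Necessity of the Stability Conditions

We first bound the gain (9) for all control patterns that respect a budget constraint. We then construct a smooth plant on which a given algorithm cannot evade this constraint.

### A. Feasible Schedules

A *schedule* is a process $\beta(k)\in\{0,1\}$ adapted to $\mathcal F_k$. For any real $c<1$, it is *$c$-feasible* if, whenever $\beta(k)=1$, there is $j\le k$ with
$$\sum_{t=j}^k\big[N(t)-\beta(t)-c(1-\beta(t))\big]>-1. \tag{14}$$
A $c$-feasible schedule is also $c'$-feasible for every $c'<c$.

**Lemma 3.** Let $c<\min\{\bar N,1\}$, and put
$$\gamma\triangleq\log\alpha-\frac{\bar N-c}{1-c}\log r.$$
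There are $C_0$ and $K$ such that, for all $C\ge C_0$ and all $c$-feasible schedules,
$$\log\Gamma(k)\ge\gamma k+M(k)-K\quad\text{for all }k. \tag{15}$$
Here $M$ is a martingale with respect to $\{\mathcal F_{k-1}\}$, with $M(0)=0$ and increments bounded by $K$.

*Proof.* Starting from $D(0)=0$, consider the Lindley recursion [16]
$$y(k)=D(k)+N(k)-\beta(k)-c(1-\beta(k)),\qquad D(k+1)=y(k)^+.$$
Then $y(k)$ is the maximum over $j\le k$ of the sum in (14), so $y(k)>-1$ whenever $\beta(k)=1$. Summing the recursion and using $D(k)\ge0$ gives
$$(1-c)Y(k)\le S(k)-ck+\sum_{t<k}y(t)^-. \tag{16}$$
We show that the last sum is at most a martingale plus a multiple of $R(k)+1$.

*Steps with $\beta=1$.* If $y(t)<0$ at such a step, then $y(t)^-<1$ and $D(t+1)=0$. For the rest of the run, $y$ is an integer larger than $-1$, and hence nonnegative. These steps therefore contribute at most $R(k)$.

*Steps with $\beta=0$.* Since $c<\bar N$, there is $\zeta>0$ with $e^{\zeta c}L(\zeta)\le1$. Put
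$$H(t)=\zeta^{-1}h_\zeta(g(t-1))e^{-\zeta D(t)},\qquad\hat H(t)=\zeta^{-1}h_\zeta(g(t))e^{-\zeta(D(t)+N(t)-c)},$$
for $t\ge1$ and $t\ge0$, respectively. We have $0\le\hat H\le K_1$ for a constant $K_1$, and (10) gives $\mathbf E\{\hat H(t)\mid\mathcal F_{t-1}\}\le H(t)$. If $\beta(t)=0$, then $h_\zeta\ge1$ and $e^z\ge1+z$ yield
$$y(t)^-+H(t+1)\le\hat H(t).$$
For $t\ge1$, define the bounded martingale differences
$$X(t)=(1-\beta(t-1))\big(\hat H(t)-\mathbf E\{\hat H(t)\mid\mathcal F_{t-1}\}\big).$$
Checking the four values of $(\beta(t-1),\beta(t))$ shows that
$$(1-\beta(t))\big(y(t)^-+H(t+1)\big)-(1-\beta(t-1))H(t)\le X(t)+K_1\beta(t-1)(1-\beta(t)).$$
At $t=0$, the first term on the left is at most $K_1$. After summation the terms in $H$ telescope, so the steps with $\beta=0$ contribute at most $\sum_{1\le t<k}X(t)+K_1(R(k)+1)$.

Insert both estimates into (16), and the result into (9). If $\log C\ge(K_1+1)\log r/(1-c)$, the terms in $R(k)$ have a nonnegative coefficient and can be dropped:
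$$\log\Gamma(k)\ge k\log\alpha-\frac{\log r}{1-c}\Big(S(k)-ck+\sum_{1\le t<k}X(t)+K_1\Big).$$

Finally, let $e(\varsigma)=\sum_llp_{l|\varsigma}$. By irreducibility, $v-Qv=Qe-\bar N\mathbf 1$ has a solution $v$. The variables $N(t)-\bar N+v(g(t))-v(g(t-1))$ are then bounded martingale differences. Thus $S(k)-\bar Nk$ is within a constant of a martingale with bounded increments, and (15) follows. ∎

**Lemma 4.** Let $c\in[0,1)$. Suppose that either $s=0$ and $\bar N\le N_\star$, or $s>0$ and $\Theta(s)>1$. There are $C_0$, $k_0$ and $\delta>0$ such that, for all $C\ge C_0$, $k\ge k_0$ and all $c$-feasible schedules,
$$\mathbf E\Big\{\Gamma(k)^s;\ \min_{j\le k}\Gamma(j)\ge\delta\Big\}\ge\delta k^{-2/3}. \tag{17}$$

*Proof.* Let $M$ be as in Lemma 3. Azuma's inequality states that $\Pr\{|M(k)|\ge z\}\le2e^{-z^2/(2kK^2)}$, which implies $\|M(k)\|_4\le2K\sqrt k$. Let $\tau$ be the first time at which $M\le-1$. Optional stopping and Hölder's inequality give
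$$1\le\mathbf E\{1+M(k);\tau>k\}\le(1+2K\sqrt k)\Pr\{\tau>k\}^{3/4}. \tag{18}$$
Hence $\Pr\{\tau>k\}$ is at least a constant multiple of $k^{-2/3}$. If $\gamma\ge0$, then $\min_{j\le k}\Gamma(j)\ge e^{-K-1}$ on this event.

*Case $s=0$.* If $c<\bar N$, then $\bar N\le N_\star$ means $\gamma\ge0$. If $\bar N\le c$, apply Lemma 3 with some $c'$ slightly below $\bar N$, for which $\gamma>0$. In both cases (17) follows from (18).

*Case $s>0$.* Let $\theta$ attain the minimum in (12). Define a new law $\tilde{\Pr}$ for the processor by keeping the law of $g(0)$ and setting
$$\tilde q_{\varsigma\varsigma'}=\frac{q_{\varsigma\varsigma'}m_{\varsigma'}(\theta)h_\theta(\varsigma')}{L(\theta)h_\theta(\varsigma)},\qquad\tilde p_{l|\varsigma}=\frac{p_{l|\varsigma}e^{-\theta l}}{m_\varsigma(\theta)}.$$
It satisfies Assumption 2 and has the same possible histories. Its Perron root is $L(\theta+\cdot)/L(\theta)$, so its mean is $\tilde N=-(\log L)'(\theta)$. On $\mathcal F_{k-1}$,
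$$d\Pr/d\tilde{\Pr}\ge K^{-1}e^{\theta S(k)}L(\theta)^k. \tag{19}$$

For $c'\le c$ with $c'<\tilde N$, put
$$\tilde\gamma=\log\alpha-\frac{\tilde N-c'}{1-c'}\log r,\qquad\Delta=s\tilde\gamma+\theta\tilde N+\log L(\theta).$$
We can choose $c'$ so that $\Delta>0$. Indeed, the derivative of $c\theta+\log L(\theta)$ at the minimizer is $c-\tilde N$, and there are two cases.

- If $\tilde N>c$, then $\theta=\vartheta$, and $c'=c$ gives $\Delta=\log\Theta(s)$.
- If $\tilde N\le c$, then $\tilde N=c$ or $\theta=0$, and $\Delta\to\log\Theta(s)$ as $c'\uparrow\tilde N$.

Convexity of $\log L$ gives $\theta\tilde N+\log L(\theta)\le0$, so $\tilde\gamma>0$ as well.

Apply Lemma 3 and (18) under $\tilde{\Pr}$, with $c'$ in place of $c$. By Azuma's inequality, for large $k$ the event
$$\{\tau>k,\quad M(k)\ge-k^{2/3},\quad S(k)\ge\tilde Nk-k^{2/3}\}$$
still has $\tilde{\Pr}$-probability at least a constant multiple of $k^{-2/3}$. On it, $\min_{j\le k}\Gamma(j)\ge e^{-K-1}$. Also, by (15) and (19), $\Gamma(k)^s\,d\Pr/d\tilde{\Pr}\ge\exp(\Delta k-O(k^{2/3}))$, which exceeds one for large $k$. This proves (17). ∎

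### B. A Plant That Enforces Feasibility

We add a third coordinate to (8). It carries a label that cannot be known in advance without simulating the plant.

**Lemma 5.** For every $C\ge1$ and every admissible algorithm, there are $C^\infty$ maps $f$ and $\kappa$, with $n=3$ and $p=1$, that satisfy (5) for the norm
$$V(x)=\max\{|x_1|+|x_2|,\,|x_3|\}$$
and have the following property. For each $i\ge1$ there is a $c$-feasible schedule, with gain $\Gamma_i$, such that the trajectory from $x(0)=(i^2,0,0)$ obeys
$$V(x(k))=i^2\Gamma_i(k)\qquad\text{whenever }k\le16^i\text{ and }\min_{j\le k}\Gamma_i(j)>1/i.$$

*Proof.* **1) A family of plants.** Let $\eta_0,\eta_1,\eta_2$ be independent copies of the random function
$$\eta(x)=\sum_{\mathbf j\in\mathbb N_0^3}\xi_{\mathbf j}\,x^{\mathbf j}/\sqrt{\mathbf j!},$$
where the $\xi_{\mathbf j}$ are independent standard normal variables. Almost surely these functions are entire.

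The value $\eta(x)$ is a linear functional of $\xi$. By polynomial interpolation, the functionals belonging to distinct points are linearly independent. Conditioning on finitely many values, even at adaptively chosen points, leaves $\xi$ standard Gaussian on the orthogonal complement of the corresponding functionals. Therefore:

(G) *Given finitely many adaptively sampled values of $\eta_0,\eta_1,\eta_2$, the value of any one of them at a point where it has not yet been sampled has a density.*

Define
$$
\begin{aligned}
F_0(x)&=\alpha(x_1+x_2)\,(1,0,\tanh\eta_0(x)),\\
F_1(x)&=\rho(Cx_1+x_2)\,(0,1,\tanh\eta_1(x)),\\
\kappa(x)&=2+\tanh\eta_2(x).
\end{aligned}
$$
Since $F_1(x)$ has zero first coordinate, (5) holds for every realization.

Let $\psi$ be smooth, with $\psi(0)=1$ and $\psi=0$ outside $(-1,1)$. Put $\psi_\varepsilon(z)=\psi(z/\varepsilon)$ for $\varepsilon>0$, and let $\psi_0$ be the indicator of $\{0\}$. Take a smooth partition of unity $\{\pi_t\}_{t\ge1}$ subordinate to the sets $\{t-2<V<t\}$. For a sequence of rational numbers $\varepsilon_t\in[0,1]$, put
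$$f(x,u,0)=F_0(x)+\sum_t\pi_t(x)\,\psi_{\varepsilon_t}(u-\kappa(x))\,\big(F_1(x)-F_0(x)\big). \tag{20}$$
Then $f(x,\kappa(x),0)=F_1(x)$, and $f(x,0,0)=F_0(x)$ because $\kappa>1$. If all $\varepsilon_t$ are positive, $f$ is smooth.

Say that the plant has *level* $i$ if $\varepsilon_t=0$ for all $t>i$. In that case, wherever $V(x)>i$, it follows $F_1$ for $u=\kappa(x)$ and $F_0$ for every other input.

**2) Feasibility at level $i$.** Fix a sequence of level $i$, a finite processor history, and $x(0)=(i^2,0,0)$. Execute the algorithm until $V(x(k))\le i$ for the first time. Before that time, let $\beta(k)=1$ exactly when $u(k)=\kappa(x(k))$. From that time on, let $\beta(k)=0$. Up to and including that time, $V(x(k))=i^2\Gamma(k)$.

We sample the random functions only as needed, at the completion of calls and at plant transitions. A call at a point with $V\le i$ samples all three functions there. At a point $\chi$ with $V(\chi)>i$, a policy call samples $\eta_2(\chi)$. If no policy call at $\chi$ has been completed, then by (G) any input chosen for $\chi$ differs from $\kappa(\chi)$ almost surely. A model call or transition at $\chi$ then needs to sample only $\eta_0(\chi)$. If a policy call at $\chi$ has been completed, it samples $\eta_0(\chi)$ or $\eta_1(\chi)$, according to the input. In particular, almost surely,

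(P) *if $\beta(k)=1$, a policy call at $x(k)$ was completed by step $k$.*

Let $E_k$ be the call or transition at which $\eta_{\beta(k)}$ is first sampled at $x(k)$. Its result is $x(k+1)$, whose third coordinate has a conditional density by (G). So, almost surely, $x(k+1)$ differs from the finitely many points that have appeared before as states, as arguments of calls already started, or as answers. Thus $x(k+1)$ *first appears* at $E_k$, later than $x(k)$ does. It follows that the states are distinct, and that $E_k$ is either the transition of step $k$ or an earlier model call.

Now suppose that $\beta(k)=1$. Let $j\le k$ be the smallest index such that $E_j,\dots,E_{k-1}$ are all calls. Either $j=0$, or $x(j)$ first appears in the transition that ends step $j-1$. In both cases, every call at one of the points $x(j),\dots,x(k)$ starts in step $j$ or later. The $k-j$ model calls $E_j,\dots,E_{k-1}$ are therefore executed within steps $j,\dots,k$. So are the policy calls that (P) provides for each $t\in[j,k]$ with $\beta(t)=1$. Hence
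$$c(k-j)+(1-c)\sum_{t=j}^k\beta(t)\le\sum_{t=j}^kN(t).$$
The sum in (14) is thus at least $-c>-1$.

There are countably many levels, rational sequences of each level, and finite histories. We may therefore fix one realization of $\eta_0,\eta_1,\eta_2$ for which this conclusion holds in all cases. Each resulting $\beta$ depends causally on the processor history alone, so it is a $c$-feasible schedule.

**3) Smoothing.** Begin with the zero sequence, and choose positive rationals $\varepsilon_1,\varepsilon_2,\ldots\le1$ in turn. When choosing $\varepsilon_t$, consider the executions of the algorithm on the current plant from $(i^2,0,0)$ up to time $16^i$, for all $i<t$ and all processor histories. They evaluate $f$ at finitely many pairs $(\chi,u)$. Take $\varepsilon_t$ below every nonzero value of $|u-\kappa(\chi)|$ among these pairs. Then none of these executions changes.

The final plant is smooth. Since the sum in (20) is locally finite, its executions from $(i^2,0,0)$ up to time $16^i$ coincide with those of the level-$i$ plant defined by $\varepsilon_1,\dots,\varepsilon_i$. Take the schedule that part 2 assigns to that plant. If $\min_{j\le k}\Gamma_i(j)>1/i$, the state has not entered $\{V\le i\}$ by time $k$, and so $V(x(k))=i^2\Gamma_i(k)$. ∎

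### C. Main Results

**Theorem 4.** Let Assumption 2 hold, and fix $0<\rho<1<\alpha$ and $c\in[0,1)$.

(a) If $\bar N\le N_\star$, there is $C_0$ with the following property. For every $C\ge C_0$ and every admissible algorithm, there is a plant satisfying Assumption 1 with the constants $\rho,\alpha,C$ for which the loop is not stochastically stable. Its maps $f$ and $\kappa$ are $C^\infty$, and all moments of its initial state are finite.

(b) If $\Theta(s)>1$, the same holds with stability of order $s$ in place of stochastic stability.

*Proof.* Put $s=0$ in case (a). Take $C_0$, $k_0$ and $\delta$ from Lemma 4, and the plant from Lemma 5. Let $x(0)=(i^2,0,0)$ with probability $2^{-i}$, for $i\ge1$.

Consider this initial state with $i>1/\delta$, and a time $k\le16^i$. On the event in (17), we have $V(x(k))=i^2\Gamma_i(k)\ge\max\{1,\Gamma_i(k)\}$. Hence, for all large $i$,
$$\sum_k\mathbf E\{V(x(k))^s;\ V(x(k))\ge1\}\ge2^{-i}\delta\sum_{k=k_0}^{16^i}k^{-2/3}.$$
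The right-hand side tends to infinity with $i$, because $16^{1/3}>2$. This proves (b).

For $s=0$ it shows that $\sum_k\Pr\{V(x(k))\ge1\}=\infty$. Since $V\le\varphi_2(|\cdot|)$, the series $\sum_k\mathbf E\{\varphi(|x(k)|)\}$ then diverges for every $\varphi\in\mathscr K_\infty$. ∎

Theorems 2(b) and 4(a) together prove the criterion (3), including the critical case. They also show that the threshold is exactly $N_\star$ for each fixed, sufficiently large overshoot.

Prediction through uncontrolled periods is essential. An algorithm that only performs complete iterations $\chi\leftarrow f(\chi,\kappa(\chi),0)$, at one unit each, is admissible for every $c<1$. Since $N_\star\to1$ as $c\uparrow1$, such an algorithm fails on some plant of large overshoot whenever $\bar N<1$, however it manages its buffer.

## VII. Numerical Examples

The following values are evaluations of the formulas above.

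First let $N(k)$ be i.i.d. and equally likely to be 0 or 1, with $\rho=0.5$ and $\alpha=1.1$. For the plant (8), Algorithms A₁ and A₂ give $Y(k)/k\to1/2$ and $R(k)/k\to1/4$. They therefore diverge almost surely once $C>0.55^{-2}\approx3.31$. Here $\nu\approx0.121$, so A₃ stabilizes every plant with these rates if $c<0.431$. For $c\ge0.432$ and large $C$, no admissible algorithm does.

Next take $(p_0,p_1,p_2,p_3)=(0.3,0.3,0.3,0.1)$, one of the distributions used in [1], and $\rho=0.9$. Then $\bar N=1.2>N_\star$ for all $\alpha$ and $c$. The guaranteed ranges of $\alpha$, rounded to two decimals, are as follows.

| Result | Overshoot | Stochastic stability | Stability of order one |
|---|---|---|---|
| Condition (2) | $C=1$ | $\alpha<1.44$ | $\alpha<1.44$ |
| Theorem 2, $c=0$ | any | every $\alpha$ | $\alpha<1.96$ |
| Theorem 2, $c=0.1$ | any | every $\alpha$ | $\alpha<1.81$ |
| Theorem 2, $c=0.5$ | any | every $\alpha$ | $\alpha<1.33$ |

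By Theorem 4(b), the last three bounds cannot be increased for arbitrary overshoot. The final row thus shows that a common Lyapunov function has real value for moment stability when the model is expensive to evaluate.

## VIII. Conclusions

Sequence-based anytime control does not need a common Lyapunov function, provided that inputs are applied in batches and the uncontrolled motion between batches is predicted. The exact requirement on the processor is $\bar N>\nu+c(1-\nu)$. The threshold for the $s$-th moment is $\Theta(s)=1$, and the condition $\Theta(s)<1$ also gives robustness to disturbances for Lipschitz plants.

We have not decided the equality case $\Theta(s)=1$, nor found the exact threshold for overshoots below $C_0$. The plants in Theorem 4 are smooth, but we do not claim that they are globally Lipschitz. Long frames also increase the sensitivity to disturbances, and the best choice of $T$ and $J$ for a given cost remains open.
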